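\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sing}{\mathrm{sing}}

\title{Entropy, Fisher Information and the Central Limit Theorem for Stationary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Barron, normalized sums of i.i.d.\ random variables converge to the Gaussian in relative entropy as soon as this entropy is finite once. We extend this theorem, as well as Prokhorov's theorem on total variation, to stationary sequences. Assuming the central limit theorem and a weak coupling condition, we obtain necessary and sufficient conditions for both modes of convergence. The result on total variation applies to absolutely regular sequences with no condition on the mixing rate. The result on entropy applies when $\sum\beta(n)/n<\infty$, and can fail when $\beta(n)=O(1/\log n)$. The analogous statement for Fisher information is false even for $1$-dependent sequences, but it holds under conditional independence. As an illustration, we prove convergence in entropy for non-polynomial variations of fractional Brownian motion, and convergence in Fisher information for its power variations when $\frac12\le H<\frac34$.
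\end{abstract}

\noindent\textbf{Keywords:} Relative entropy; total variation distance; Fisher information; local limit theorem; absolute regularity; coupling; fractional Brownian motion.

\section{Introduction}

A central limit theorem compares the law of a sum with a Gaussian law at one scale only, that of the standard deviation. It says nothing about finer scales, where the sum may for instance live on a lattice. It is an old problem to decide when convergence in law improves by itself into convergence for the stronger distances of information theory. This paper treats the problem for the partial sums of a stationary sequence. We first recall the three distances involved.

Let $F$ be centered with unit variance, and let $N$ be standard Gaussian, with density $\gamma$. The \emph{total variation distance} is $d_{TV}(F,N)=\sup_A|P(F\in A)-P(N\in A)|$. If $F$ has density $p$, its \emph{relative entropy} and its \emph{Fisher information} are
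\[
D(F\|N)=\int p\log\frac p\gamma,\qquad J(F)=\int\frac{(p')^2}{p}.
\]
They are infinite when $p$, or its weak derivative in the case of $J$, does not exist. The Pinsker and logarithmic Sobolev inequalities order these quantities:
\begin{equation}\label{chain}
2\,d_{TV}(F,N)^2\le D(F\|N)\le\tfrac12\big(J(F)-1\big).
\end{equation}

For normalized sums $F_n$ of i.i.d.\ variables the picture is complete. One has $d_{TV}(F_n,N)\to0$ if and only if some $F_k$ is not singular (Prokhorov \cite{prokhorov}), $D(F_n\|N)\to0$ if and only if some $D(F_k\|N)$ is finite (Barron \cite{barron}), and $J(F_n)\to1$ if and only if some $J(F_k)$ is finite (see \cite{JB,BCG}). Much is also known on a fixed Wiener chaos. There, convergence in law implies convergence in entropy \cite{NPS}. Nourdin and Nualart \cite{NN} obtained convergence in Fisher information under a negative moment condition, which they checked for the quadratic variation of fractional Brownian motion, and Herry, Malicet and Poly \cite{HMP} showed that this condition is automatic. The first group of results relies on convolution and the second on polynomial structure. A general stationary sequence offers neither.

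\bigskip

We now describe our results. Let $X=(X_k)_{k\in\Z}$ be a strictly stationary sequence with values in a Polish space, and set $\F_k=\sigma(X_j,\,j\le k)$. Let $\xi_k=f(X_k,X_{k-1},\ldots)$ be real, centered and square integrable. Set
\[
S_n=\xi_1+\cdots+\xi_n,\qquad \sigma_n^2=E[S_n^2],\qquad F_n=S_n/\sigma_n,\qquad\varphi_n(t)=E[e^{itS_n}].
\]
Our first assumption is the ordinary central limit theorem:
\begin{equation}\label{clt}
\sigma_n\to\infty\quad\text{and}\quad F_n\to N\ \text{in law}.
\end{equation}
Our second assumption is that the past has a finite effect on the sums. Precisely, on some extension of the probability space there is a copy $(\xi_k^*)_{k\ge1}$ of $(\xi_k)_{k\ge1}$, \emph{independent of $\F_0$}, whose partial sums $S_n^*$ satisfy
\begin{equation}\label{coupling}
R_n:=S_n-S_n^*\ \text{converges in probability to a finite limit}.
\end{equation}
Then $r(\ell):=\sup_nE[1\wedge(|R_n|/\ell)]$ tends to $0$ as $\ell\to\infty$. For entropy we need a little more:
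\begin{equation}\label{log}
\sum_{j\ge0}r(2^j)<\infty .
\end{equation}
This holds, for example, if $E\log(1+\sup_n|R_n|)<\infty$. Finally, the sequence is called \emph{aperiodic} if
\begin{equation}\label{aper}
\varphi_n(t)\to0\quad\text{for every }t\ne0.
\end{equation}
Given a $\sigma$-field $\G$, we write $d_{TV}(F,N|\G)$, $D(F\|N|\G)$, $J(F|\G)$ and $\sing(F|\G)$ for the expectation of the corresponding quantity computed for the conditional law of $F$. Here $\sing$ is the mass of the singular part. By convexity, the first three dominate their unconditional versions. Mutual information is denoted by $I$.

\begin{thm}\label{main}
Assume \eqref{clt} and \eqref{coupling}.
\begin{enumerate}
\item[(i)] $d_{TV}(F_n,N|\F_0)\to0$ if and only if \eqref{aper} holds and $\sing(F_n|\F_0)\to0$.
\item[(ii)] Assume also \eqref{log}. Then $D(F_n\|N|\F_0)\to0$ if and only if \eqref{aper} holds and $D(F_k\|N|\F_0)<\infty$ for some $k$.
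\item[(iii)] If $I(S_k;\F_0)<\infty$ for every $k$, then (i) and (ii) remain true with the conditioning removed on both sides.
\end{enumerate}
\end{thm}

For i.i.d.\ variables one has $R_n=0$, and Theorem \ref{main} reduces to the theorems of Prokhorov and Barron. The next corollary covers two standard notions of weak dependence. Recall that $X$ is \emph{absolutely regular} if $\beta(n)\to0$, where $\beta(n)$ is the total variation distance between the joint law of $(X_k)_{k\le0}$ and $(X_k)_{k\ge n}$ and the product of its marginals.

\begin{cor}\label{mixing}
Assume \eqref{clt}.
\begin{enumerate}
\item[(a)] If $X$ is absolutely regular and $\xi_k=f(X_k)$, then the equivalence (i) holds. If moreover $\sum_n\beta(n)/n<\infty$, then so does (ii).
\item[(b)] Let the $X_k$ be i.i.d., and let $\xi_k^*$ be obtained from $\xi_k$ by resampling all $X_j$ with $j\le0$. If $\sum_{k\ge1}E|\xi_k-\xi_k^*|^p<\infty$ for some $p\in(0,1]$, then (i) and (ii) hold.
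\end{enumerate}
\end{cor}

For integer-valued sequences we obtain a local limit theorem in $\ell^1$ and the asymptotics of the Shannon entropy $H$. The latter extends the i.i.d.\ result of \cite{GK}.

\begin{cor}\label{lattice}
Assume \eqref{clt} and \eqref{coupling}. Suppose that $\xi_k+c$ is integer-valued for some $c\in\R$, and set $T_n=S_n+nc$. The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\varphi_n(t)\to0$ for every $t\in(0,2\pi)$;
\item[(b)] $\sum_{x\in\Z}\big|P(T_n=x)-\sigma_n^{-1}\gamma\big((x-nc)/\sigma_n\big)\big|\to0$.
\end{enumerate}
Under \eqref{log}, they are also equivalent to
\begin{enumerate}
\item[(c)] $H(T_n)-\frac12\log(2\pi e\sigma_n^2)\to0$.
\end{enumerate}
\end{cor}

Let us compare these statements with earlier work. Carlen and Soffer \cite{CS} and Johnson \cite{johnson} developed information-theoretic methods for weakly dependent sums. They work with sums perturbed by a Gaussian noise of size comparable to $\sigma_n$. Removing the noise requires a control of all the finer scales that is uniform in $n$, and Theorem \ref{main} supplies this control. Local limit theorems and expansions for dependent sums typically rest on a spectral gap, or on fast mixing together with a conditional Cram\'er condition \cite{GH,GoH}. They give uniform approximations, which we do not claim, under much stronger assumptions.

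The closest results we know are those of Berbee \cite{berbee} and of Berbee and den Hollander \cite{BdH}. They study when the law of a sum with stationary increments becomes invariant under \emph{fixed} translations, and Proposition \ref{bounded} below is of this type. To our knowledge, the passage to all scales up to $\sigma_n$, with no mixing rate, and the entropic statement are new. Conditioning on the past follows Dedecker and Merlev\`ede \cite{DM}, and the coupling in Corollary \ref{mixing}(b) is that of Wu \cite{wu}. The idea of splitting entropy along dyadic scales is borrowed from Hochman \cite{hochman} and Varj\'u \cite{varju}.

The hypotheses deserve a comment. Some form of \eqref{coupling} is unavoidable. Indeed, if $d_{TV}(F_n,N|\F_0)\to0$, then $S_n$ coincides, with probability tending to one, with a copy of itself that is independent of $\F_0$. Aperiodicity is usually easy to check, see Lemma \ref{criterion}. Our next result shows that \eqref{log} is close to optimal, and that Theorem \ref{main} has no counterpart for Fisher information.

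\begin{prop}\label{examples}
There exist sequences $\xi_k=f(X_k)$ satisfying \eqref{clt}, \eqref{aper} and $D(F_1\|N|\F_0)<\infty$, with either of the following properties:
\begin{enumerate}
\item[(a)] $\beta(n)=O(1/\log n)$ and $\limsup_n D(F_n\|N)>0$;
\item[(b)] $X$ is $1$-dependent, $J(F_n|\F_0)<\infty$ for all $n$, and $\limsup_nJ(F_n)=\infty$.
\end{enumerate}
\end{prop}

We do not know whether $\beta(n)=o(1/\log n)$ suffices in Corollary \ref{mixing}(a). Convergence in Fisher information is recovered when the sequence splits into conditionally independent blocks, as Markov chains do. The following complement is a short adaptation of the classical arguments. It also applies to some sequences with long memory. We denote by $\theta$ the shift.

\begin{prop}\label{blocks}
Assume \eqref{clt} and $\sigma_n^2=O(n)$. Let $k\ge1$, and let $\EE=\theta^{-k}\EE$ be a $\sigma$-field given which the vectors $(\xi_{jk+1},\ldots,\xi_{jk+k})$, $j\ge0$, are independent. If $D(F_k\|N|\EE)<\infty$, then $D(F_n\|N)\to0$. If $J(F_k|\EE)<\infty$, then $J(F_n)\to1$.
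\end{prop}

To illustrate these results we return to the example of \cite{NN}. Let $B^H$ be a fractional Brownian motion of index $H$, and let $G_k=B^H_k-B^H_{k-1}$, with covariance $\rho$. Let $f\in L^2(\gamma)$ be centered and nonzero, with Hermite rank $d$, and suppose that $\sum_k|\rho(k)|^d<\infty$. By the Breuer--Major theorem \cite{BM}, the normalized sums of $\xi_k=f(G_k)$ are asymptotically Gaussian. Densities are known to converge when $f$ is a polynomial \cite{HNTX,HMP}, and convergence in total variation holds when $f'\in L^2(\gamma)$ \cite{ADP}.

\begin{thm}\label{fractional}
Let $\xi_k=f(G_k)$ be as above. If $H<\frac12$, assume in addition that $d\ge2$ and that $f$ is locally absolutely continuous with $f'\in L^2(\gamma)$. Then $D(F_n\|N)\to0$ if and only if $D(F_k\|N)<\infty$ for some $k$. Moreover, if $\frac12\le H<\frac34$ and $f(x)=|x|^p-E|N|^p$ with $p>0$, then $J(F_n)\to1$.
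\end{thm}

The paper is organized as follows. Section 2 gathers some facts on entropy and on conditional laws. Theorem \ref{main} and its corollaries are proved in Section 3. Section 4 contains the proofs of Propositions \ref{examples} and \ref{blocks}, and Section 5 that of Theorem \ref{fractional}.

\section{Notation and preliminaries}

\subsection{Entropy and mutual information}

For a square integrable $Y$ with density $p$, let $h(Y)=h(p)=-\int p\log p$. Set $h(Y)=-\infty$ if there is no density. As before, $h(Y|\G)$ is the expected entropy of the conditional law. One has
\begin{equation}\label{Dh}
D(F_n\|N|\G)=\tfrac12\log(2\pi e\sigma_n^2)-h(S_n|\G)=D(F_n\|N)+I(S_n;\G).
\end{equation}
We need two continuity properties.

\begin{lem}\label{cont}
(a) Let $Y,V$ be square integrable, with $V$ independent of $(Y,\G)$ and $h(Y|\G)>-\infty$. Then
\[
h(Y+\ell V|\G)-h(Y|\G)=I(V;Y+\ell V|\G)\to0\quad\text{as }\ell\to0.
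\]
(b) Let $q_n$ be random probability densities, bounded by a constant $M\ge1$, with $\sup_nE\int x^2q_n<\infty$. If $E\int|q_n-q|\to0$ for a deterministic density $q$, then $\liminf_nE[h(q_n)]\ge h(q)$.
\end{lem}

\begin{proof}
(a) The identity is standard. Let $\lambda$ be the conditional law of $Y$, and $\lambda^\ell$ that of $Y+\ell V$. Concavity gives $h(\lambda^\ell)\ge h(\lambda)$. Since relative entropy is weakly lower semicontinuous and the second moments converge, $h(\lambda^\ell)\to h(\lambda)$ almost surely. For $\ell\le1$ the difference is at most $\frac12\log\big(2\pi e(\mathrm{Var}\,\lambda+\mathrm{Var}\,V)\big)-h(\lambda)$, which is integrable. We conclude by dominated convergence.

(b) By bounded convergence, $E\int_{-A}^Aq_n\log q_n\to\int_{-A}^Aq\log q$. On the other hand, $E\int_{|x|>A}q_n\log q_n\le CA^{-2}\log M$. Let $A\to\infty$.
\end{proof}

\subsection{Conditional laws and smoothing}

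We write $\|\cdot\|$ for the total variation norm of a finite measure, which is the $L^1$ norm in the case of a function. We set $\hat\mu(t)=\int e^{itx}\mu(dx)$ and $\kappa_\ell(x)=\ell^{-1}\kappa(x/\ell)$. Thus $\gamma_s$ is the Gaussian density with standard deviation $s$. The letter $C$ denotes constants that do not depend on $n$ or $\ell$.

Let $\mu_n$ be the law of $S_n$, and let $\pi_n$ be its conditional law given $\F_0$. The conditional law of $S_{n+k}-S_n$ given $\F_n$ is $\pi_k\circ\theta^n$. Hence
\begin{equation}\label{markov}
\pi_{n+k}=E\big[\delta_{S_n}*(\pi_k\circ\theta^n)\,\big|\,\F_0\big].
\end{equation}
In particular, for every finite signed measure $\kappa$,
\begin{equation}\label{mono}
E\|\kappa*\pi_{n+k}\|\le E\|\kappa*\pi_k\|.
\end{equation}

Assume \eqref{coupling}, and let $\kappa$ be a Schwartz function. Since $S_n^*$ is independent of $\F_0$,
\[
\kappa_\ell*(\pi_n-\mu_n)=E\big[\kappa_\ell(\cdot-S_n)-\kappa_\ell(\cdot-S_n^*)\,\big|\,\F_0\big].
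\]
Moreover $\|\kappa_\ell(\cdot-y)-\kappa_\ell\|\le C(1\wedge|y|/\ell)$. This gives the first of the following bounds, and the second then follows from \eqref{markov}. For all $n,k,\ell$,
\begin{equation}\label{split}
E\|\kappa_\ell*(\pi_n-\mu_n)\|\le Cr(\ell),\qquad\|\kappa_\ell*(\mu_{n+k}-\mu_n*\mu_k)\|\le Cr(\ell).
\end{equation}

Convolution with an integrable function turns weak convergence of probability measures into norm convergence. So \eqref{clt} implies that, for $\kappa\in L^1$ and $A\ge1$,
\begin{equation}\label{weak}
\sup_{\sigma_n/A\le\ell\le A\sigma_n}\|\kappa_\ell*(\mu_n-\gamma_{\sigma_n})\|\to0 .
\end{equation}
We shall also use that $\sigma_{n+k}\le\sigma_n+\sigma_k$ and $|\sigma_{n+1}-\sigma_n|\le\sigma_1$. Finally, the second bound in \eqref{split} with $\kappa=\gamma$, $k=n$ and $\ell=\sigma_n$ gives $\varphi_{2n}(t/\sigma_n)\to e^{-t^2}$. By convergence of types,
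\begin{equation}\label{ratio}
\sigma_{2n}/\sigma_n\to\sqrt2.
\end{equation}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{mixing} and \ref{lattice}}

Throughout Sections 3.1--3.3 we assume \eqref{clt} and \eqref{coupling}. The proof examines the law of $S_n$ at each resolution $\ell$. The central limit theorem takes care of $\ell\asymp\sigma_n$. The range $1\ll\ell\ll\sigma_n$ is treated in Section 3.1, and bounded $\ell$ in Section 3.2. The range $\ell\to0$ only involves the last few terms of the sum.

\subsection{Large scales}

We start with a single scale.

\begin{lem}\label{one}
Let $\kappa$ be a Schwartz function with $\int\kappa=0$, and let $\e>0$. There exist $K,\ell_0\ge1$ such that $\|\kappa_\ell*\mu_n\|\le\e$ whenever $\ell\ge\ell_0$ and $\sigma_n\ge K\ell$.
\end{lem}

\begin{proof}
Since $\int\kappa=0$, we can choose $K$ such that $\|\kappa*\gamma_s\|\le\e/2$ for $s\ge K$. Let $n_0$ be the first index with $\sigma_{n_0}\ge K\ell$. As $\ell\to\infty$, we have $n_0\to\infty$ and $\sigma_{n_0}/\ell\to K$. So \eqref{weak} gives $\|\kappa_\ell*\mu_{n_0}\|\le\e/2+o(1)$. If $\sigma_n\ge K\ell$ then $n\ge n_0$, and \eqref{split} gives $\|\kappa_\ell*\mu_n\|\le\|\kappa_\ell*\mu_{n_0}\|+Cr(\ell)$.
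\end{proof}

There are about $\log\sigma_n$ dyadic scales to consider, so the errors in Lemma \ref{one} cannot simply be added. We use instead the fact that doubling $n$ squares the error. Each doubling also costs a factor $\sqrt2$ in resolution, and Lemma \ref{one} gives this factor back.

\begin{prop}\label{large}
One has $\displaystyle\lim_{\ell\to\infty}\limsup_{n\to\infty}E\|\gamma_\ell*\pi_n-\gamma_{\sigma_n}\|=0$.
\end{prop}

\begin{proof}
Fix $\e\le1/16$. Set $\Delta_n=\|\gamma_\ell*\mu_n-\gamma_{\sigma_n}\|$ and $g=\gamma_{\ell/\sqrt2}$. Choose $K$ so large that, for $\ell$ large and $\sigma_n\ge K\ell$,
\begin{equation}\label{choice}
\|(g-\gamma_\ell)*\mu_n\|\le\e,\qquad\|g*\gamma_{\sigma_n}-\gamma_{\sigma_n}\|\le\|\gamma_\ell*\gamma_{\sigma_n}-\gamma_{\sigma_n}\|\le\e/4 .
\end{equation}
The first inequality is Lemma \ref{one} with $\kappa=\gamma_{1/\sqrt2}-\gamma$. We show by induction on $n$ that, for $\ell$ large enough,
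\[
\Delta_n\le\e\quad\text{whenever }\sigma_n\ge K\ell.
\]
In view of \eqref{split}, this will prove the proposition. Note that $\sigma_n\ge K\ell$ forces $n\ge K\ell/\sigma_1$. Below, $o(1)$ tends to $0$ as $\ell\to\infty$, uniformly over such $n$.

If $K\ell\le\sigma_n\le2K\ell$, then $\Delta_n\le\e/4+o(1)$ by \eqref{weak} and \eqref{choice}.

Suppose now that $\sigma_n>2K\ell$, and write $n=a+b$ with $a=\lfloor n/2\rfloor$. By \eqref{ratio}, both $\sigma_a/\sigma_n$ and $\sigma_b/\sigma_n$ equal $1/\sqrt2+o(1)$. In particular $\sigma_a,\sigma_b\ge K\ell$. Let $e_a=g*\mu_a-\gamma_{\sigma_a}$, and define $e_b$ in the same way. The induction hypothesis and \eqref{choice} give $\|e_a\|,\|e_b\|\le2\e$. Since $g*g=\gamma_\ell$,
\[
\gamma_\ell*\mu_a*\mu_b=\gamma_{\sigma_a}*\gamma_{\sigma_b}+\gamma_{\sigma_a}*e_b+\gamma_{\sigma_b}*e_a+e_a*e_b .
\]
The first term on the right is within $o(1)$ of $\gamma_{\sigma_n}$. For the second, \eqref{weak} and \eqref{choice} give
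\[
\|\gamma_{\sigma_a}*e_b\|\le\|\gamma_{\sigma_a}*(\mu_b-\gamma_{\sigma_b})\|+\|g*\gamma_{\sigma_b}-\gamma_{\sigma_b}\|\le o(1)+\e/4,
\]
and the third is similar. Using \eqref{split}, we obtain
\[
\Delta_n\le Cr(\ell)+o(1)+\e/2+4\e^2\le\tfrac34\e+o(1).
\]
This is at most $\e$ when $\ell$ is large, independently of $n$.
\end{proof}

For entropy we need a quantitative form of Lemma \ref{one}. Fix a Schwartz function $\psi$ such that $\hat\psi$ is supported in $\{1/2\le|t|\le2\}$ and $\sum_{i\in\Z}\hat\psi(2^it)=1$ for $t\ne0$. Fix also a Schwartz function $\chi$ with $\int\chi=0$ and $\hat\chi=1$ on the support of $\hat\psi$. Thus $\psi=\psi*\chi$.

\begin{lem}\label{band}
There exists $\ell_0$ such that $E\|\psi_\ell*\pi_n\|\le C\big(\ell/\sigma_n+r(\ell)\big)$ for all $\ell\ge\ell_0$ and all $n\geq1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{one} to $\chi$ with $\e=1/2$, and let $n_0$ be the first index with $\sigma_{n_0}\ge K\ell$. By \eqref{split},
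\[
\|\psi_\ell*\mu_{n+n_0}\|\le\|\psi_\ell*\mu_n\|\,\|\chi_\ell*\mu_{n_0}\|+Cr(\ell)\le\tfrac12\|\psi_\ell*\mu_n\|+Cr(\ell).
\]
Iterating, $\|\psi_\ell*\mu_n\|\le2^{-m}\|\psi\|+2Cr(\ell)$ with $m=\lfloor n/n_0\rfloor$. By subadditivity, $\sigma_n\le(m+1)(K\ell+\sigma_1)$. Hence $2^{-m}\le1/(m+1)\le C\ell/\sigma_n$. We pass from $\mu_n$ to $\pi_n$ with \eqref{split}.
\end{proof}

\subsection{Bounded scales}

Here we use that $R_n$ converges, and not only that it is tight. This makes the dependence on the past approximately of finite rank.

\begin{lem}\label{rank}
Let $\kappa\in L^1$ and $\e>0$. There exist $q\ge1$ and finitely many reals $c_j$, $\F_0$-measurable variables $u_j$ with $|u_j|\le1$, and bounded functions $v_j$ of $(\xi_1,\ldots,\xi_q)$, such that for all large $n$
\[
E\Big\|\kappa*\pi_n-\sum_ju_j\,\kappa(\cdot-c_j)*\lambda_{j,n}\Big\|\le\e,\qquad\text{where }\lambda_{j,n}=E[v_j\,\delta_{S_n}].
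\]
\end{lem}

\begin{proof}
Translation is continuous in $L^1$. So, by \eqref{coupling}, there is a variable $R'$ with finitely many values such that $E\|\kappa(\cdot-R_n)-\kappa(\cdot-R')\|\le\e/2$ for all large $n$. Then $\kappa*\pi_n$ is within $\e/2$, in mean norm, of
\[
\sum_cE\big[P(R'=c\,|\,\F_0,\xi^*)\,\kappa(\cdot-c-S_n^*)\,\big|\,\F_0\big].
\]
Each $P(R'=c|\F_0,\xi^*)$ can be approximated in $L^1$ by finite sums of products $u\,v(\xi_1^*,\ldots,\xi_q^*)$, with $u$ being $\F_0$-measurable, $|u|\le1$ and $v$ bounded. Since $\xi^*$ is independent of $\F_0$ and has the law of $(\xi_k)_{k\ge1}$, each product contributes a term of the stated form.
\end{proof}

\begin{lem}\label{dini}
Assume \eqref{aper}. Then $a_n(t):=E|\hat\pi_n(t)|\to0$ uniformly on compact subsets of $\R\setminus\{0\}$.
\end{lem}

\begin{proof}
Fix $t\ne0$. The operator $Tv=e^{it\xi_1}\,v\circ\theta$ is unitary on $L^2(P)$, and $T^n1=e^{itS_n}$. For each $j\ge0$, we have $\langle T^n1,T^j1\rangle=\varphi_{n-j}(t)\to0$. Hence $T^n1\to0$ weakly, that is, $E[ve^{itS_n}]\to0$ for every $v\in L^2(P)$. Apply Lemma \ref{rank} with $\hat\kappa(t)=1$ and take Fourier transforms at $t$. This gives $\limsup_na_n(t)\le\e$ for every $\e>0$. The functions $a_n$ are continuous, and they decrease with $n$ by \eqref{markov}. Dini's theorem concludes the proof.
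\end{proof}

A small Fourier transform does not in general give a small $L^1$ norm. Proposition \ref{large} provides the missing link.

\begin{lem}\label{plancherel}
Let $\Lambda\subset\R$ be compact and let $\delta>0$. There exists $M<\infty$ with the following property. If $\phi\in L^1$ and $\hat\phi$ vanishes outside $\Lambda$, and if $\nu_n$ are random signed measures with $|\nu_n|\le\pi_n$, then
\[
\limsup_{n\to\infty}E\|\phi*\nu_n\|\le\delta\|\phi\|+M\sup|\hat\phi|.
\]
\end{lem}

\begin{proof}
By Proposition \ref{large}, we can fix $\ell$ with $\limsup_nE\|\gamma_\ell*\pi_n-\gamma_{\sigma_n}\|\le\delta/12$. Partition $\R$ into intervals $Q$ of length $\ell$, and call $Q$ \emph{heavy} if $\pi_n(Q)>3\ell/\sigma_n$. Since $P(0\le N\le1)>1/3$, we always have $(\gamma_\ell*\pi_n)(Q)\ge\pi_n(Q)/3$. If $Q$ is heavy, then $\gamma_{\sigma_n}(Q)\le\ell/(2\sigma_n)\le\pi_n(Q)/6$. So the heavy intervals have total $\pi_n$-mass at most $6\|\gamma_\ell*\pi_n-\gamma_{\sigma_n}\|$.

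Let $A=\sqrt{2/\delta}$, and let $\nu_n'$ be the restriction of $\nu_n$ to the part of $[-A\sigma_n,A\sigma_n]$ outside the heavy intervals. By the above and Chebyshev's inequality, $\limsup_nE\|\nu_n-\nu_n'\|\le\delta$.

Fix a Schwartz function $\zeta$ with $\hat\zeta=1$ on $\Lambda$. Since $|\nu_n'|(Q)\le3\ell/\sigma_n$ for every $Q$, we have $\sup|\zeta*\nu_n'|\le C/\sigma_n$, with $C$ depending only on $\zeta$ and $\ell$. Also $\|\zeta*\nu_n'\|\le\|\zeta\|$. Hence $\|\zeta*\nu_n'\|_{L^2}\le C\sigma_n^{-1/2}$. As $\phi=\phi*\zeta$, Plancherel's theorem gives $\|\phi*\nu_n'\|_{L^2}\le C\sigma_n^{-1/2}\sup|\hat\phi|$. By the Cauchy--Schwarz inequality on $[-2A\sigma_n,2A\sigma_n]$,
\[
\|\phi*\nu_n'\|\le2C\sqrt A\,\sup|\hat\phi|+\int_{|x|>A\sigma_n}|\phi|,
\]
and the last term tends to zero.
\end{proof}

\begin{prop}\label{bounded}
Assume \eqref{aper}. Then $E\|\kappa*\pi_n\|\to0$ for every $\kappa\in L^1$ with $\int\kappa=0$. Moreover, $E\|\kappa*\pi_n-\gamma_{\sigma_n}\|\to0$ for every probability density $\kappa$.
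\end{prop}

\begin{proof}
By density, it suffices to prove the first assertion when $\hat\kappa$ is supported in a compact set $\Lambda\subset\R\setminus\{0\}$. Fix $\e>0$, apply Lemma \ref{rank}, and let $k>q$ be large. By \eqref{markov}, for every $n$,
\[
E\Big\|\kappa*\pi_{n+k}-\sum_j\phi_{j,k}*\nu_{j,n}\Big\|\le\e,
\]
where $\phi_{j,k}=\kappa(\cdot-c_j)*\lambda_{j,k}$ and $\nu_{j,n}=E[(u_j\circ\theta^n)\,\delta_{S_n}|\F_0]$. We have $|\nu_{j,n}|\le\pi_n$ and $\|\phi_{j,k}\|\le\|\kappa\|\sup|v_j|$. Conditioning on $\F_q$ shows that $|\hat\lambda_{j,k}(t)|\le a_{k-q}(t)\sup|v_j|$. Set $B=\|\kappa\|\sum_j\sup|v_j|$, which does not depend on $k$. Lemma \ref{plancherel} yields
\[
\limsup_{n\to\infty}E\|\kappa*\pi_n\|\le\e+B\Big(\delta+M\sup_\Lambda a_{k-q}\Big).
\]
Let $k\to\infty$, using Lemma \ref{dini}. Then let $\delta\to0$, and finally $\e\to0$.

For the second assertion, apply the first one to $\kappa-\gamma_\ell$ and use Proposition \ref{large}.
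\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Proof of (i).} The conditions are necessary. Indeed,
\[
|\varphi_n(t)-e^{-t^2\sigma_n^2/2}|\le\|\mu_n-\gamma_{\sigma_n}\|\le E\|\pi_n-\gamma_{\sigma_n}\|,
\]
and $\|\pi_n-\gamma_{\sigma_n}\|$ is at least the singular mass of $\pi_n$. Conversely, Proposition \ref{bounded} and \eqref{mono} give, for all $k$ and $\ell$,
\[
\limsup_{n\to\infty}E\|\pi_n-\gamma_{\sigma_n}\|\le\limsup_{n\to\infty}E\|\pi_n-\gamma_\ell*\pi_n\|\le E\|\pi_k-\gamma_\ell*\pi_k\|.
\]
As $\ell\to0$, the upper limit of the right-hand side is at most $2\,\sing(F_k|\F_0)$. It remains to let $k\to\infty$.

\medskip

\emph{Proof of (ii).} Necessity follows from (i) and \eqref{chain}. Conversely, assume \eqref{aper} and $h(S_k|\F_0)>-\infty$. Let $U$ be uniform on $[0,1]$ and independent of everything else, and set
\[
h_n(j)=h(S_n+2^jU\,|\,\F_0),\qquad j\in\Z.
\]
Fix $\eta\in(0,1/4)$, and let $j_n$ be the integer with $\eta\le2^{j_n}/\sigma_n<2\eta$. We compare successively $h(S_n|\F_0)$, $h_n(-L)$ for a large integer $L$, $h_n(j_n)$, and the Gaussian entropy.

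\smallskip
\emph{Step 1: the smallest scales.} For $n\ge k$ we have $h(S_n|\F_0)\ge h(S_n|\F_{n-k})=h(S_k|\F_0)>-\infty$. Since $U$ is independent of $\F_{n-k}$,
\begin{align}
h_n(-L)-h(S_n|\F_0)&=I(U;S_n+2^{-L}U|\F_0)\le I(U;S_n+2^{-L}U|\F_{n-k})\notag\\
&=h_k(-L)-h(S_k|\F_0)=:\delta_L.\label{step1}
\end{align}
By Lemma \ref{cont}(a), $\delta_L\to0$ as $L\to\infty$.

\smallskip
\emph{Step 2: the intermediate scales.} If $b$ is an independent fair bit, then $2^jU+2^jb$ has the law of $2^{j+1}U$. Hence
\[
h_n(j+1)-h_n(j)=I(b;S_n+2^jU+2^jb\,|\,\F_0).
\]
The mutual information between a fair bit and an observation is at most $\log2$ times the total variation distance $\tau$ between the two laws of the observation. Indeed, the observation can be generated from the bit after erasing it with probability $1-\tau$. Therefore, with $w=\1_{[1,2]}-\1_{[0,1]}$,
\[
h_n(j+1)-h_n(j)\le E\|w_{2^j}*\pi_n\|.
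\]
We have $\|w*\chi_{2^i}\|\le C2^{-|i|}$ for all $i\in\Z$. For $i\le0$ this holds because $w$ has bounded variation and $\int\chi=0$. For $i\ge0$ it holds because $w$ has compact support and $\int w=0$. So the series $\sum_iw*\chi_{2^i}*\psi_{2^i}$ converges absolutely in $L^1$, and its sum is $w$, as one sees on Fourier transforms. Set $b_n(i)=E\|\psi_{2^i}*\pi_n\|$. After dilation we get
\[
h_n(j+1)-h_n(j)\le C\sum_{i\in\Z}2^{-|i-j|}b_n(i),
\]
and summing over $-L\le j<j_n$,
\[
h_n(j_n)-h_n(-L)\le C\sum_{i\in\Z}\min\big(1,2^{i+L},2^{j_n-i}\big)\,b_n(i).
\]
Fix $i_1$ with $2^{i_1}\ge\ell_0$, where $\ell_0$ comes from Lemma \ref{band}. We have $b_n(i)\le\|\psi\|$, and $b_n(i)\to0$ for each $i$ by Proposition \ref{bounded}. By dominated convergence, the sum over $i<i_1$ tends to zero. For $i\ge i_1$, Lemma \ref{band} gives $b_n(i)\le C\min(1,2^i/\sigma_n)+Cr(2^i)$. Splitting the sum at $j_n$ and at $\log_2\sigma_n$, we find
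\[
\sum_{i\in\Z}\min(1,2^{j_n-i})\min(1,2^i/\sigma_n)\le C\eta\log(1/\eta).
\]
Letting $n\to\infty$ and then $i_1\to\infty$, we deduce from \eqref{log} that
\begin{equation}\label{step2}
\limsup_{n\to\infty}\big(h_n(j_n)-h_n(-L)\big)\le C\eta\log(1/\eta),
\end{equation}
where $C$ depends neither on $L$ nor on $\eta$.

\smallskip
\emph{Step 3: the largest scale.} Let $q_n$ be the conditional density of $(S_n+2^{j_n}U)/\sigma_n$ given $\F_0$. It is bounded by $1/\eta$. By Step 1, $\sing(F_n|\F_0)=0$ for $n\ge k$, so (i) applies. Along any subsequence on which $2^{j_n}/\sigma_n\to\eta'$, it follows that $E\|q_n-q\|\to0$, where $q$ is the density of $N+\eta'U$. Since $h(q)\ge h(N)$, Lemma \ref{cont}(b) yields
\begin{equation}\label{step3}
\liminf_{n\to\infty}\big(h_n(j_n)-\log\sigma_n\big)\ge\tfrac12\log(2\pi e).
\end{equation}

Combining \eqref{Dh} with \eqref{step1}--\eqref{step3}, we obtain
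\[
\limsup_{n\to\infty}D(F_n\|N|\F_0)\le\delta_L+C\eta\log(1/\eta).
\]
Letting $L\to\infty$ and $\eta\to0$ proves (ii).

\medskip

\emph{Proof of (iii).} Necessity is proved as before. For sufficiency, note that $I(S_k;\F_0)<\infty$ implies $\pi_k\ll\mu_k$ almost surely, so that $\sing(F_k|\F_0)\le\sing(F_k)$. By \eqref{Dh}, $D(F_k\|N|\F_0)$ is finite as soon as $D(F_k\|N)$ is. Thus (i) and (ii) apply, and conditional convergence implies unconditional convergence. \qed

\subsection{Proof of Corollary \ref{mixing}}

(a) We use the maximal coupling theorem of Goldstein and Berbee (see \cite{goldstein,berbee} and \cite[Chapter 5]{rio}). It provides a copy $(X_k^*)_{k\ge1}$ of $(X_k)_{k\ge1}$, independent of $\F_0$, such that
\[
P(X_k\ne X_k^*\text{ for some }k\ge m)=\beta(m)\quad\text{for all }m\ge1.
\]
With $\xi_k^*=f(X_k^*)$, the sequence $R_n$ is almost surely eventually constant, so \eqref{coupling} holds. Moreover $r(\ell)\le\beta(m)+2m\sigma_1/\ell$ for every $m$. Taking $m=\lceil\sqrt\ell\,\rceil$, we see that \eqref{log} follows from $\sum_n\beta(n)/n<\infty$.

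(b) Here $R_n$ converges almost surely, and $r(\ell)\le\ell^{-p}\sum_kE|\xi_k-\xi_k^*|^p$. \qed

\subsection{Proof of Corollary \ref{lattice}}

Let $(U_k)$ be i.i.d., uniform on $[-\frac12,\frac12]$ and independent of $X$. Assertion (b) is equivalent to
\begin{equation}\label{jitter}
d_{TV}(S_n+U_n,\sigma_nN)\to0.
\end{equation}
Taking Fourier transforms shows that (b) implies (a). Since $h(S_n+U_n)=H(T_n)$ and $S_n+U_n$ has variance $\sigma_n^2+\frac1{12}$, Pinsker's inequality shows that (c) implies (b).

Now assume (a). Consider $\xi_k'=\xi_k+U_k-U_{k-1}$, with the filtration $(\F_k')$ of $(X_k,U_k)$. Its partial sums are $S_n'=S_n+U_n-U_0$. It satisfies \eqref{clt}. Resampling $U_0$ shows that it satisfies \eqref{coupling}, with $r(\ell)$ increased by at most $1/\ell$. It is aperiodic, because $|\varphi_n|$ is $2\pi$-periodic and $E[e^{itU_0}]$ vanishes on $2\pi\Z\setminus\{0\}$. Finally, $h(S_n'|\F_0')=H(T_n|\F_0)\ge0$. Theorem \ref{main}(i) gives \eqref{jitter}. Under \eqref{log}, Theorem \ref{main}(ii) gives $H(T_n|\F_0)=\frac12\log(2\pi e\sigma_n^2)+o(1)$. Then (c) follows from
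\[
H(T_n|\F_0)\le H(T_n)\le\tfrac12\log\big(2\pi e(\sigma_n^2+\tfrac1{12})\big).\tag*{\qed}
\]

\section{Proofs of Propositions \ref{examples} and \ref{blocks}}

\subsection{Proof of Proposition \ref{examples}}

In both examples $(U_k)$ is an i.i.d.\ standard Gaussian sequence, independent of all the other variables, and $\xi_k=Y_k+U_k-U_{k-1}$. The variable $X_k$ consists of $U_k$, $U_{k-1}$ and the variables defining $Y_k$. In particular $h(\xi_1|\F_0)\ge h(U_1)>-\infty$.

(a) Let $n_j=2^{2^j}$. For $j\ge1$, let $\eta^{(j)}$ be independent stationary Markov chains on $\{0,1\}$ with $P(\eta_k^{(j)}=0)=2^{-j}$. At each step, $\eta^{(j)}$ is resampled from this law with probability $1/n_j$ and is left unchanged otherwise. Set $\eta_k=\prod_j\eta_k^{(j)}$ and $Y_k=\eta_kZ_k$, with $(Z_k)$ an independent i.i.d.\ standard Gaussian sequence. The coefficients $\beta$ are subadditive over independent components, so for $n\ge2$
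\[
\beta(n)\le2\sum_{j\ge1}2^{-j}e^{-n/n_j}=O(1/\log n).
\]
Given the chains, $S_n$ is centered Gaussian with variance $2+\eta_1+\cdots+\eta_n$. Since $E[\eta_0]>0$, the ergodic theorem gives \eqref{clt} and \eqref{aper}, with $\sigma_n^2\asymp n$.

Take $n=n_j$. With probability at least $2^{-j}/4$, the chain $\eta^{(j)}$ vanishes on $\{1,\ldots,n\}$. Hence $p:=P(|S_n|\le1)\ge c/\log n$, whereas $p':=P(|\sigma_nN|\le1)\le C/\sqrt n$. By the data processing inequality,
\[
D(F_n\|N)\ge p\log(p/p')+(1-p)\log(1-p)\ge p\big(\log(p/p')-1\big)\ge c/2-o(1).
\]

(b) Let $\alpha$ be an irrational number such that $\mathrm{dist}(q\alpha,\Z)\le e^{-q^3}$ for infinitely many integers $q\ge1$. Let the $Y_k$ be i.i.d.\ and uniform on $\{\pm1,\pm\alpha\}$. Then \eqref{clt} holds, $J(S_n|\F_0)\le J(U_n)=1$, and
\[
\varphi_n(t)=e^{-t^2}\Big(\frac{\cos t+\cos\alpha t}2\Big)^n.
\]
So \eqref{aper} holds too. Integration by parts and the Cauchy--Schwarz inequality give $J(S_n)\ge t^2|\varphi_n(t)|^2$. For $t=2\pi q$ and $n=\lceil e^{q^3}\rceil$, with $q$ as above, the $n$th power tends to $1$. Hence $J(F_n)=\sigma_n^2J(S_n)\ge c\,e^{q^3-8\pi^2q^2}\to\infty$. \qed

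\subsection{Proof of Proposition \ref{blocks}}

Let $m=\lfloor n/k\rfloor$ and $Y_j=S_{jk+k}-S_{jk}$. By assumption, $m\ge c\sigma_n^2$ for large $n$.

Suppose first that $J(Y_0|\EE)<\infty$. Let $\varrho_j$ be the score of the conditional law of $Y_j$, evaluated at $Y_j$. The $\varrho_j$ are identically distributed and square integrable. Given $\EE$, they are independent and centered. For a test function $\phi$ and distinct $i,j<m$,
\begin{equation}\label{ibp}
E[\varrho_j\phi(S_n)]=-E[\phi'(S_n)],\qquad E[\varrho_i\varrho_j\phi(S_n)]=E[\phi''(S_n)].
\end{equation}
So $F_n$ has a density $p_n$, and its score is $(p_n'/p_n)(F_n)=E[W_n|F_n]$, where $W_n=\frac{\sigma_n}m\sum_{j<m}\varrho_j$. In particular,
\begin{equation}\label{stam}
J(S_n)\le J(Y_0|\EE)/m.
\end{equation}
Write $\varrho_j=\varrho_j'+\varrho_j''$, where $\varrho_j'$ is $\varrho_j\1_{\{|\varrho_j|\le A\}}$ minus its conditional mean. Then
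\[
E\Big[\Big(\sum_{j<m}\varrho_j'\Big)^4\Big]\le CA^4m^2,\qquad E\Big[\Big(\sum_{j<m}\varrho_j''\Big)^2\Big]\le mE\big[\varrho_0^2\1_{\{|\varrho_0|>A\}}\big].
\]
Hence the $W_n^2$, and therefore the squared scores, are uniformly integrable.

Averaging \eqref{ibp} over $i<m/2\le j<m$ shows that $|E\phi'(F_n)|+|E\phi''(F_n)|\le C\sup|\phi|$. Thus the $p_n'$ are bounded in $L^1$ and in variation. By \eqref{clt} and Helly's theorem, $p_n\to\gamma$ locally uniformly and $p_n'\to\gamma'$ in $L^1_{loc}$. So $(p_n'/p_n)(F_n)+F_n\to0$ in probability, and uniform integrability gives $J(F_n)\to1$.

Suppose now only that $h(Y_0|\EE)>-\infty$, and let $N$ be independent of everything else. We use de Bruijn's identity $h(Y+\sqrt tN)-h(Y)=\frac12\int_0^tJ(Y+\sqrt sN)\,ds$. Applying \eqref{stam} after adding an independent Gaussian noise of variance $s$ to each of the $m$ blocks, and integrating over $s\in(0,t)$, we get
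\[
h(S_n+\sqrt{mt}\,N)-h(S_n)\le h(Y_0+\sqrt tN|\EE)-h(Y_0|\EE)=:\delta(t).
\]
Hence $h(F_n)\ge h(F_n+\sqrt{ct}\,N)-\delta(t)$. By \eqref{weak} and Lemma \ref{cont}(b), $\liminf_nh(F_n)\ge h(N)-\delta(t)$. By Lemma \ref{cont}(a), $\delta(t)\to0$ as $t\to0$. \qed

\section{Proof of Theorem \ref{fractional}}

\subsection{Preparation to the proof}

We first give a general criterion for aperiodicity.

\begin{lem}\label{criterion}
Let $(\xi_k)$ be ergodic and let $t\ne0$. Suppose that, for some $k$, the variable $e^{itS_k}$ is not almost surely equal to a function of $(\xi_j)_{j\notin[1,k]}$. Then $\varphi_n(t)\to0$.
\end{lem}

\begin{proof}
Let $\G=\sigma(\xi_j,\,j\notin[1,k])$, $W=e^{itS_k}$ and $w=E[W|\G]$. For some $\delta>0$, the event $A=\{|w|\le1-\delta\}$ has positive probability. The bounded variable
\[
V=\1_A\Big(1-\frac{w(\overline W-\overline w)}{1-|w|^2}\Big)
\]
satisfies $E[V]=P(A)$ and $E[VW|\G]=0$. Therefore $E[e^{itS_n}\,V\circ\theta^j]=0$ for $0\le j\le n-k$. Averaging over $j$ and using the ergodic theorem, we get $P(A)\varphi_n(t)\to0$.
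\end{proof}

Now let $\xi_k=f(G_k)$, and write $f=\sum_{q\ge d}a_qH_q$ for its Hermite expansion. The Breuer--Major theorem states that $S_n/\sqrt n$ is asymptotically Gaussian, with
\[
\frac{\sigma_n^2}n\to\sum_{q\ge d}q!\,a_q^2\sum_{k\in\Z}\rho(k)^q<\infty.
\]
This limit is positive. Indeed, $\rho\ge0$ if $H\ge\frac12$. If $H<\frac12$, then $\sum_{k\ne0}|\rho(k)|=1$, so that $\sum_{k\ne0}|\rho(k)|^q<1$ for $q\ge2$. Thus \eqref{clt} holds. Recall also that the spectral density $g$ of $G$ satisfies $g(\lambda)\asymp|\lambda|^{1-2H}$ on $[-\pi,\pi]$.

Only the sufficiency of the condition $D(F_k\|N)<\infty$ needs a proof, and we assume it from now on when dealing with entropy.

\subsection{Checking the hypotheses of Theorem \ref{main} when $H<\frac12$}

We use the Mandelbrot--Van Ness representation
\[
G_k=\int_{-\infty}^ka(k-s)\,dW_s,\qquad a(u)=c_H\big(u_+^{H-1/2}-(u-1)_+^{H-1/2}\big),
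\]
where $W$ is a Brownian motion. Let $X_k$ be the path of the increments of $W$ on $[k-1,k]$, and obtain $\xi^*$ by resampling $W$ on $(-\infty,0]$. Set $v_k=a(k-\cdot)\1_{(-\infty,0]}$, so that $\|v_k\|_{L^2}^2=O(k^{2H-2})$. Since $d\ge2$, the function $f'$ is centered, and $|E[f'(G_k)f'(G_l)]|\le|\rho(k-l)|\,E[f'(N)^2]$. Apply the Gaussian Poincar\'e inequality conditionally on $(X_j)_{j\ge1}$. For $0\le m<n$, it gives
\[
E[(R_n-R_m)^2]\le2E\Big\|\sum_{m<k\le n}f'(G_k)v_k\Big\|_{L^2}^2\le2E[f'(N)^2]\sum_{l\in\Z}|\rho(l)|\sum_{k>m}\|v_k\|_{L^2}^2.
\]
Both series converge. So $R_n$ converges in $L^2$ and $r(\ell)\le C/\ell$, which gives \eqref{coupling} and \eqref{log}.

Given $\F_0$, the vector $(G_1,\ldots,G_k)$ is a nondegenerate Gaussian vector. Hence $I(S_k;\F_0)<\infty$ for every $k$. Since $1/g$ is integrable, Kolmogorov's interpolation formula shows that $G_1$ has a positive conditional variance given $(G_j)_{j\ne1}$. So $e^{it\xi_1}$ can be a function of $(\xi_j)_{j\neq1}$ only if $e^{itf}$ is almost everywhere constant. For $t\ne0$ this would make every $S_k$ discrete, contrary to our assumption. Lemma \ref{criterion} gives \eqref{aper}, and Theorem \ref{main}(iii) yields $D(F_n\|N)\to0$.

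\subsection{Checking the hypotheses of Proposition \ref{blocks} when $H\ge\frac12$}

Here $g$ is bounded below. We can therefore write $G_k=Y_k+\e Z_k$, with $\e>0$, $Y$ a stationary Gaussian sequence, and $Z$ an independent i.i.d.\ standard Gaussian sequence. The $\xi_k$ are independent given $\EE=\sigma(Y)$. Moreover,
\[
I(S_k;\EE)\le h(G_1,\ldots,G_k)-h(\e Z_1,\ldots,\e Z_k)<\infty.
\]
By \eqref{Dh}, $D(F_k\|N|\EE)$ is finite, and Proposition \ref{blocks} gives $D(F_n\|N)\to0$.

Finally, let $f(x)=|x|^p-E|N|^p$. This function has Hermite rank $2$, so the Breuer--Major condition holds for $H<\frac34$. Fix $k>4p$, and write $x=(G_1,\ldots,G_k)$, $z=(Z_1,\ldots,Z_k)$ and $T(x)=\sum_{j\le k}|x_j|^p$. By Euler's identity, the vector field $V=x/(pT)$ satisfies $V\cdot\nabla T=1$ and $\mathrm{div}\,V=(k-p)/(pT)$. We integrate by parts along rays with respect to the conditional law of $x$. There is no boundary term at the origin, since $k>p$. For every test function $\phi$, we obtain
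\[
E[\phi'(T)|\EE]=-E\Big[\phi(T)\,\frac{k-p-\e^{-1}\langle x,z\rangle}{pT}\,\Big|\,\EE\Big].
\]
We have $T\ge c|x|^p$, and $E|x|^{-4p}<\infty$ because $x$ has a bounded density and $k>4p$. By the Cauchy--Schwarz inequality, the fraction above is square integrable. Thus $J(F_k|\EE)<\infty$, and Proposition \ref{blocks} gives $J(F_n)\to1$. \qed

\end{document}
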